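# Learning ambient gradients on manifolds

Claude

*Autonomous unpublished manuscript*

When the explanatory variables lie on a manifold, local regression reveals only the tangential part of the gradient, and the outer product of tangential gradients does not in general give the predictive directions. We show that the missing normal part can be learned. On almost every $d$-dimensional manifold in $\mathbb R^p$, every smooth function of $k<d$ linear combinations of the variables has an identifiable ambient gradient. For $k\ge d$ identifiability fails. We give an algorithm, built on an eigenvector problem in an exterior power of $\mathbb R^p$, that finds $k$ and estimates the full gradient at the rate $n^{-(s-1)/(2s+k)}$, where $s$ is the smoothness of the link. If $s>k/2$, it estimates the predictive subspace at the rate $n^{-1/2}$. These exponents are optimal and involve neither $p$ nor $d$. The remaining factor is polynomial in $\log(np)$ and in the number of relevant variables, so $p$ may be exponential in a power of $n$.

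## 1. Introduction

Linear dimension reduction and the manifold hypothesis are two standard approaches to regression in high dimensions. The first supposes that the response depends on a few linear combinations of the variables. The second supposes that the variables lie near a manifold of low dimension. We ask whether the linear combinations can be found when both suppositions hold, including when there are far more variables than observations.

The model is
$$Y=F(X)+\varepsilon,\qquad F(x)=g(B^Tx),\tag{1.1}$$
where $X\in\mathbb R^p$, the link $g$ is unknown, and $B$ is a $p\times k$ matrix with orthonormal columns. Their span $S$ is the effective dimension reduction (e.d.r.) space [12]. If the support of $X$ is open and convex, a smallest such space exists [7]. It can be estimated by the outer product of gradients (OPG), by minimum average variance estimation (MAVE) [21], or by structural adaptation [8, 10]. Recent analyses of gradient outer products cover a known design density [22] and kernel ridge regression [23]. None of these results treats a design confined to an unknown low-dimensional manifold.

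Mukherjee, Wu and Zhou [14] proposed gradient outer products for that setting. They proved that the tangential part of their gradient estimate converges with an exponent determined by the intrinsic dimension $d$. Local polynomial methods also attain $d$-dimensional rates for the regression function and its tangential derivative [2, 4, 6]. Tangential gradients have been used to select functions from a finite dictionary [11] and to define intrinsic active subspaces [9]. In [20] the linear index is replaced by a nonlinear projection, and the predictors fill a tube.

These works leave open the recovery of $S$. The gradient $\nabla F$ lies in $S$, but its projection on a tangent space usually does not, and the normal component is commonly regarded as inaccessible [2]. Nonlinear relations among the predictors are also known to confound dimension reduction [13].

We resolve this problem for almost every manifold. First, an arbitrarily small random perturbation of any manifold gives it a property that we call *twisting*. On a twisted manifold the whole of $\nabla F$ is identifiable, simultaneously for all links and all $B$ with $k<d$. The restriction $k<d$ is sharp. Second, we construct an estimator that attains Stone's $k$-dimensional exponents [18] for $F$ and $\nabla F$, and the exponent $1/2$ for $S$ when $s>k/2$. It knows neither the manifold nor the design density, and it tolerates a thin layer of noise around the manifold.

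Several ingredients come from elsewhere. Plücker coordinates were used to linearize subspace constraints in matrix completion [19]. Our use of "almost every" follows the prevalence approach to embedding theorems [16], and its quantitative form is a smoothed analysis [17] based on local nondeterminism [3]. The refinement stage of the algorithm combines the iterations of [10, 21] with partialling out [15]. To our knowledge the twisting theorem, the spectral estimator, and the resulting identifiability and rates on manifolds are new.

Section 2 introduces the geometry and the algorithm. Section 3 states the results, and Section 4 compares the method with gradient outer products. Section 5 lists open problems. The proofs are in two appendices.

## 2. Learning ambient gradients

We first rewrite OPG in a form that survives restriction to a manifold.

### 2.1. Gradient outer products in Euclidean space

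The exterior power $\Lambda^j\mathbb R^p$ has the orthonormal basis $e_I=e_{a_1}\wedge\dots\wedge e_{a_j}$, where $I=\{a_1<\dots<a_j\}$. We call its elements forms, and a form is *supported on* $J\subset\{1,\dots,p\}$ if it lies in $\Lambda^j\mathbb R^J$. A linear map $V$ induces a map $\Lambda^jV$ of norm at most $\|V\|^j$, and $0\preceq V\preceq V'$ implies $\Lambda^jV\preceq\Lambda^jV'$.

The Plücker vector of $B=(b_1,\dots,b_k)$ is $\omega_B=b_1\wedge\dots\wedge b_k$. Its coordinates are the $k\times k$ minors of $B$, and $v\wedge\omega_B=0$ exactly when $v\in S$.

Let $\Gamma=\mathbb E[\nabla F\nabla F^T]$ have eigenvalues $\lambda_a$. In the basis of $\Lambda^k\mathbb R^p$ induced by the eigenvectors, the quadratic form
$$\omega\mapsto\mathbb E|\nabla F(X)\wedge\omega|^2\tag{2.1}$$
is diagonal with entries $\sum_{a\notin I}\lambda_a$. Taking the top $k$ eigenvectors of $\Gamma$ is therefore the same as taking the bottom eigenvector of (2.1).

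### 2.2. Forms on twisted manifolds

Let $\mathcal M$ be a smooth compact Riemannian manifold without boundary, of dimension $d\ge2$, with normalized volume $\mu$ and geodesic balls $\mathcal B(q,\ell)$. A manifold with boundary is treated as a design supported on part of $\mathcal M$. Let $\varphi=(\varphi_1,\dots,\varphi_p):\mathcal M\to\mathbb R^p$ be a $C^2$ map. It need not be isometric or injective. The predictor is
$$X=\varphi(q)+\zeta,$$
where $q$ has law $\rho$ on $\mathcal M$ and $\zeta$ is small or zero. Throughout, $B$ has at most $m$ nonzero rows, where $d\le m\le p$. The choice $m=p$ imposes no sparsity.

The pullback of a form $\eta$ at $q$ is $\varphi^*\eta=\Lambda^j(\mathrm d\varphi_q^T)\eta$, with norm $|\varphi^*\eta|_q$. The analogue of (2.1) is
$$Q(\omega)=\int|\mathrm d(F\circ\varphi)\wedge\varphi^*\omega|^2\,\mathrm d\rho=\int|\varphi^*(\nabla F\wedge\omega)|^2\,\mathrm d\rho.\tag{2.2}$$
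The first expression uses only values of $F$ on the manifold. The second shows that $Q(\omega_B)=0$.

We must exclude other null vectors. The form $\nabla F\wedge\omega$ is constant along each fiber of $B^T\varphi$, and the fibers have positive dimension when $k<d$. One tangent space sees only part of this form. If the tangent spaces turn enough along the fiber, together they see all of it.

**Definition 2.1.** *For $0<t\le1$ let*
$$\Omega(t)=\sup\mu\big\{q:\ |\eta(z)|\ge1\text{ and }|\varphi^*\eta(z)|_q\le t,\text{ where }z=B^T\varphi(q)\big\}.$$
*The supremum is over $1\le k<d$, $1\le j\le d$, sets $J$ of at most $2m$ coordinates, matrices $B$ with $k$ orthonormal columns in $\mathbb R^J$, and maps $\eta:\mathbb R^k\to\Lambda^j\mathbb R^J$ with Lipschitz constant at most $1/t$.*

*The map $\varphi$ is twisted if $\Omega(t)\to0$ as $t\to0$. For $K\ge1$ and $0<\alpha\le1$, it is $(K,\alpha)$-twisted if $\max_a\|\varphi_a\|_{C^2}\le K$ and $\Omega(t)\le Kt^\alpha$ for all $t$.*

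### 2.3. Learning the e.d.r. space and the gradient

The inputs are $d$, $m$, a smoothness $s\ge2$, a bound $K_g$ for $|\nabla g|$, and a bandwidth $h$ with default value $n^{-1/(3d+4)}$. Put $L=\lceil\log n\rceil$ and split the $n$ independent observations into $L+3$ batches of size $n_0=\lfloor n/(L+3)\rfloor$.

**Definition 2.2 (spectral step).** *In the first batch, let $\hat y_i$ be the mean of the $y_{i'}$ with $|x_{i'}-x_i|_\infty\le h^2$. Let $W_i=\{i':|x_{i'}-x_i|_\infty\le h\}$. Let $\hat\Sigma_i$ be $h^{-2}$ times the covariance matrix of the empirical distribution of $(\hat y_{i'},x_{i'})$, $i'\in W_i$, with rows and columns numbered $0,\dots,p$. Define a quadratic form on $\Lambda^j\mathbb R^p$ by*
$$\hat Q_j(\omega)=\frac1{n_0}\sum_i\sum_{I,I'}\omega_I\omega_{I'}\det\hat\Sigma_i\big[\{0\}\cup I,\{0\}\cup I'\big].$$
*Let $\hat\lambda_j$ be its minimum over unit forms supported on at most $m$ coordinates. Let $\hat k$ be the least $j\in\{1,\dots,d-1\}$ with $\hat\lambda_j\le h$, or $d-1$ if there is none. Let $\hat\omega$ be a corresponding minimizer.*

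In the rest of this section write $k$ for $\hat k$. Put $\theta=1/2$ if $2s>k$. Otherwise fix any $\theta$ with $s/(2s+k)\le\theta<s/k$.

Given a $p\times k$ matrix $A$ and a batch, the *local fit of width $w$ at $z$* is defined as follows. Cut $z+[-w,w]^k$ into a fixed number of congruent subcubes. Choose this number so that every polynomial of degree less than $s$ oscillates on each subcube by at most half its sup norm on the cube. Fit such a polynomial $\hat P$ by least squares to the pairs $(A^Tx_i,y_i)$ with $A^Tx_i$ in the cube, weighting each pair by the reciprocal of the number of points in its subcube. If a subcube is empty, put $\hat P=0$.

**Definition 2.3 (refinement).** *Let $I$ maximize $|\hat\omega_I|$. Let $\mathcal A$ be the set of $p\times k$ matrices with at most $m$ nonzero rows whose rows in $I$ form the identity. Define $A_0\in\mathcal A$ by*
$$(A_0)_{a,i}=\hat\omega_{I[i\to a]}/\hat\omega_I,$$
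*where $I[i\to a]$ is $I$ with its $i$th element replaced by $a$, and coordinates are antisymmetric in their indices.*

*From the second batch take the local fit of width $\sqrt h$ at $A_0^Tx$. Let $\hat\gamma(x)$ be its gradient at that point, projected on the ball of radius $K_g$. For $t=0,\dots,L-1$ use a new batch to compute*
$$A_{t+1}\in\arg\min_{A\in\mathcal A}\ \min_P\sum_i\Big(y_i-P(A_t^Tx_i)-\hat\gamma(x_i)^T(A-A_t)^Tx_i\Big)^2.\tag{2.3}$$
*Here $P$ is a polynomial of degree less than $s$ on each cube of the grid of side $w_0=n^{-\theta/s}$.*

*Finally, let $\hat P$ be the local fit of width $n^{-1/(2s+k)}$ at $A_L^Tx$ from the last batch, and set*
$$\hat S=\operatorname{span}A_L,\qquad\hat F(x)=\hat P(A_L^Tx),\qquad\widehat{\nabla F}(x)=A_L\nabla\hat P(A_L^Tx).$$

## 3. Identifiability and convergence rates as a function of the index dimension

Our first theorem says that almost every manifold is twisted.

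**Theorem 3.1.** *Let $\varphi^0:\mathcal M\to\mathbb R^p$ be any map with $\max_a\|\varphi^0_a\|_{C^2}\le K_0$, where $K_0\ge1$. Let $\varphi_a=\varphi^0_a+\tau\xi_a$, where $0<\tau\le1$ and the $\xi_a$ are independent copies of a centered Gaussian field $\xi$ on $\mathcal M$ with $C^2$ paths.*

*(i) If the values and first derivatives of $\xi$ at any finite set of distinct points have a nondegenerate joint law, then $\varphi$ is almost surely twisted.*

*(ii) Suppose that the reproducing kernel Hilbert space of $\xi$ satisfies $\|\psi\|_{\mathcal H}\le C\|\psi\|_{C^r}$ for some integer $r\ge1$ and all smooth $\psi$. Then, for $0<\delta\le1/2$, with probability at least $1-\delta$ the map $\varphi$ is $(K,\alpha)$-twisted with*
$$K=\big(mK_0\tau^{-1}\log(p/\delta)\big)^{C'}.$$
*The constants $\alpha$ and $C'$ depend only on $\mathcal M$ and the law of $\xi$.*

Part (ii) applies to the Matérn field with covariance $(1-\Delta)^{-r}$ for every integer $r>2+d/2$. The perturbation may thus be as small and as many times differentiable as we wish. Twisting is a property of $\varphi$ alone, so in what follows the regression function may be chosen after the perturbation.

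**Theorem 3.2.** *Let $\varphi$ be twisted. Let $F$ and $F'$ have the form (1.1), with index dimensions $k,k'<d$ and links with Lipschitz gradients. If $F\circ\varphi=F'\circ\varphi$ on an open set $O\subset\mathcal M$, then $\nabla F=\nabla F'$ on $\varphi(O)$, as vectors in $\mathbb R^p$.*

For the rates, let $\|g\|_{C^s}$ be the usual Hölder norm. It bounds the derivatives of order less than $s$, and the Hölder constants of exponent $s-\lceil s\rceil+1$ of the highest of them. If $\rho$ has density $\nu$ with respect to $\mu$, put
$$\mathcal M_u=\{q:\nu\ge u\text{ on }\mathcal B(q,u)\}.$$
Write $P_S$ for the orthogonal projection on $S$.

**Theorem 3.3.** *Let $1\le k<d$ and $s\ge2$, and assume the following.*

*(i) The map $\varphi$ is $(K,\alpha)$-twisted.*

*(ii) $\nu\le K$ and $\rho(\mathcal M\setminus\mathcal M_u)\le Ku^\alpha$ for $0<u\le1$.*

*(iii) $\|g\|_{C^s}\le K$, $|\nabla g|\le K_g\le K$, and $\mathbb E[\nabla g(B^TX)\nabla g(B^TX)^T]\succeq K^{-1}I_k$.*

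*(iv) $\zeta$ is independent of $q$, $|\zeta|_\infty\le h^2/4$, and $\mathbb E[\exp(t\varepsilon)\mid X]\le\exp(K^2t^2/2)$ for all real $t$.*

*Let $0<\delta\le1/2$ and $T=mK\log(np)/\delta$. There is a constant $C$, depending only on $\mathcal M,s,\alpha,\theta$, with the following property. If $n^{-1/(3d+4)}\le h\le T^{-C}$, then with probability at least $1-\delta$ over the sample and an independent point $X$, we have $\hat k=k$ and*
$$\|P_{\hat S}-P_S\|\le T^Cn^{-\theta},\tag{3.1}$$
$$|\hat F(X)-F(X)|\le T^Cn^{-s/(2s+k)},\tag{3.2}$$
$$|\widehat{\nabla F}(X)-\nabla F(X)|\le T^Cn^{-(s-1)/(2s+k)}.\tag{3.3}$$

Condition (ii) holds for every density bounded away from zero and infinity. It also follows from the conditions of [14], namely a Hölder density and little mass near the boundary. Since $h$ may be as large as $T^{-C}$, condition (iv) allows a layer whose thickness is an inverse power of $T$.

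Combining Theorems 3.1 and 3.3 gives a result for "large $p$, small $n$".

**Corollary 3.1.** *Let $\varphi$ be generated as in Theorem 3.1(ii). Keep $K_0$, $\tau$ and the constants in conditions (ii)–(iv) fixed, and use the default bandwidth. There are $c,C>0$ such that, if $m\log p\le n^c$, then $\mathbb P(\hat k=k)\to1$ and (3.1)–(3.3) hold in probability with $T^C$ replaced by $(m\log(np))^C$.*

The next two results show that the range of $k$ and the exponents are sharp.

**Proposition 3.1.** *Let $\varphi$ be of class $C^{\lceil s\rceil}$ and an immersion at some point, and let $d\le k<m$. For large enough $K=K_g$, there are a design satisfying (ii) and two pairs $(B,g)$ satisfying (iii), with different e.d.r. spaces, whose regression functions agree on the support of $\varphi(q)$.*

**Proposition 3.2.** *Fix $\varphi$ and $\rho$ satisfying (i) and (ii). Let $k<d$, $\zeta=0$, $K_g=K$, and let $\varepsilon$ be standard normal and independent of $X$. Suppose that some pair $(B,g)$ satisfies (iii) with $K/2$ in place of $K$. Then there is $c>0$ such that, for all large $n$, every estimator of $S$ has error at least $cn^{-1/2}$ with probability at least $c$ under some pair satisfying (iii). The same holds for $F(X)$ with $cn^{-s/(2s+k)}$, and for $\nabla F(X)$ with $cn^{-(s-1)/(2s+k)}$.*

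Thus, on a fixed manifold, (3.2) and (3.3) are minimax up to powers of $\log n$, and so is (3.1) when $2s>k$. We do not claim that (3.1) is optimal when $2s\le k$. For $s=2$ its exponent matches the one in [8] for full-dimensional designs, up to an arbitrarily small loss when $k\ge4$.

For twice differentiable functions, the best bound in [14] is of order $n^{-1/(4d+14)}$ and concerns the $L^2$ error of the tangential gradient. Here the full gradient is estimated at a random point with exponent $1/(k+4)$. The intrinsic dimension still enters through $C$, and hence through the sample size at which the bounds take effect.

## 4. Dimension reduction via exterior products

### 4.1. The tangential gradient outer product

Suppose that $\varphi$ is an isometric embedding, and let $P_x$ project on the tangent space at $x$. The tangential gradients have outer product $\mathbb E[P_X\nabla F\nabla F^TP_X]$. This matrix can give the wrong answer even on a twisted manifold. Take $F(x)=b\cdot x$ with $b$ neither tangent nor normal at $x_0$. As the design concentrates at $x_0$, the leading eigenvector tends to the direction of $P_{x_0}b$, which is not the direction of $b$.

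For $k=1$, formula (2.2) shows the correction that is needed:
$$Q(b)=b^T\,\mathbb E\big[|P_X\nabla F|^2P_X-P_X\nabla F\nabla F^TP_X\big]\,b.$$

Theorem 4.1 of [14] asserts, without proof, that an estimated gradient outer product recovers $S$ on manifolds. Any such statement needs a geometric hypothesis. If the manifold lies in a hyperplane, adding the normal vector to $b$ does not change the model for the data. Curvature alone does not suffice either. On the unit sphere in $\mathbb R^{2k}$ with $k\ge2$, the functions $\sum_{a\le k}x_a^2$ and $1-\sum_{a>k}x_a^2$ agree but have orthogonal e.d.r. spaces.

### 4.2. Classification

For $Y\in\{\pm1\}$ with log odds $f$, the conditional mean is $F=\tanh(f/2)$, which has the same e.d.r. space as $f$. The noise satisfies (iv) by Hoeffding's lemma. Theorem 3.3 therefore covers binary classification.

### 4.3. Computational considerations

When $m=p$, the spectral step solves ordinary eigenvalue problems of size $\binom pj$ for $j\le\hat k$, and (2.3) is linear least squares. For fixed $d$ and $s$, the algorithm takes a number of arithmetic operations polynomial in $n$ and $p$, and it needs no initial guess. When $m<p$, each minimization is repeated over the $\binom pm$ possible supports. This remains polynomial for bounded $m$, but not for general $m$.

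### 4.4. Relation to MAVE

For a Plücker vector, $\hat Q_k(\omega_B)$ is the average determinant of the rescaled local covariance matrices of $(\hat y,B^Tx)$. Each determinant is the residual variance of the local linear regression of $\hat y$ on $B^Tx$, multiplied by the determinant of the local covariance of $B^Tx$. MAVE averages local residual variances without this multiplier and has a nonconvex objective. The multiplier makes the objective quadratic in $\omega_B$. Twisting then allows us to drop the constraint that $\omega$ be a Plücker vector.

## 5. Discussion

On almost every manifold, linear structure of dimension $k<d$ determines the derivatives of the regression function in directions that the data never explore locally. It can be learned with the exponents of a $k$-dimensional problem. Three questions remain.

1. *Sparse computation.* We do not know a polynomial-time algorithm with the guarantees of Corollary 3.1 when $m$ grows and $p\gg n$.
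2. *Constants.* The power of $T$ produced by the proof is large, and we have not tested the method numerically.
3. *Large index dimension.* For $k\ge d$, self-intersections of $B^T\varphi(\mathcal M)$ may still carry information about $B$ when the design has full support. Proposition 3.1 does not rule this out.

## Appendix A: Geometric results

In this appendix $T=mK_0\tau^{-1}\log(p/\delta)\ge2$. We write $x\lesssim y$ for $x\le T^Cy$, where $C$ depends only on $\mathcal M$ and the law of $\xi$.

**Lemma A.1.** *Let $\Phi:\mathcal M\to\mathbb R^j$, $j\le d$, have $C^2$ norm at most $\beta$, where $\beta\ge1$. Suppose that the $j$th singular value of $\mathrm d\Phi_{q_0}$ is at least $u\in(0,1]$. There is $c=c(\mathcal M)>0$ such that, for $\ell\le cu/\beta$, the image under $\Phi$ of $\mu$ restricted to $\mathcal B(q_0,\ell)$ has a density that is*

*(i) at most $c^{-1}\ell^{d-j}u^{-j}$ everywhere;*

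*(ii) at least $c(u\ell/\beta)^d$ on the ball of radius $u\ell/8$ about $\Phi(q_0)$.*

**Proof.** In normal coordinates at $q_0$, the measure $\mu$ is comparable to Lebesgue measure and $\|\mathrm d\Phi-\mathrm d\Phi_0\|\le u/2$ on the ball. Let $E=(\ker\mathrm d\Phi_0)^\perp$. On each slice of the ball parallel to $E$,
$$\tfrac u2|q-q'|\le|\Phi(q)-\Phi(q')|\le C\beta|q-q'|.\tag{A.1}$$
The left inequality and Fubini's theorem give (i).

Take $y\in E^\perp$ with $|y|\le u\ell/(8C\beta)$. By the contraction principle, the disc of radius $\ell/2$ about $y$ in $y+E$ has an image containing the ball of radius $u\ell/4$ about $\Phi(y)$. This ball contains the one in (ii). The right inequality in (A.1) and integration over $y$ give (ii). □

The following is an elementary case of polynomial anticoncentration [5].

**Lemma A.2.** *Let $H$ be a polynomial in $j$ independent standard normal variables, affine in each, in which their product has coefficient $c\ne0$. Then $\mathbb P(|H|\le t)\le j(t/|c|)^{1/j}$.*

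**Proof.** Put $x=(t/|c|)^{1/j}$. A standard normal variable lies in an interval of length $2x$ with probability at most $x$. This proves the case $j=1$. In general write $H=ZH_1+H_0$, where $Z$ is the last variable. By induction, $|H_1|\le|c|x^{j-1}$ has probability at most $(j-1)x$. Otherwise $|H|\le t$ confines $Z$ to an interval of length $2x$. □

Call $(\xi(q),\mathrm d\xi_q)$ the jet at $q$, and fix an integer $N$. For $0<\ell\le1$ choose $\sigma(\ell)\in(0,1]$ with the following property. If $i\le N$ and $q_1,\dots,q_i$ are at mutual distance at least $\ell$, then the conditional covariance of the jet at $q_i$, given the earlier jets, is at least $\sigma(\ell)^2I$. In case (i) of Theorem 3.1, such a number exists by continuity and compactness.

In case (ii) we may take $\sigma(\ell)=c\ell^r$ for every $N$. Indeed, let $\mathcal L$ be a unit linear functional of the jet at $q_i$. There is a smooth $\psi$ supported in $\mathcal B(q_i,\ell/2)$ with $\mathcal L\psi=1$ and $\|\psi\|_{C^r}\le C\ell^{-r}$. Every linear functional $\mathcal L'$ of the earlier jets vanishes on $\psi$. Hence
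$$\operatorname{Var}(\mathcal L\xi-\mathcal L'\xi)\ge\|\psi\|_{\mathcal H}^{-2}\ge c^2\ell^{2r}.$$

**Lemma A.3.** *Fix $t,\ell\in(0,1]$, $0\le k<d$, a matrix $B$ with $k$ orthonormal columns, and $z\in\mathbb R^k$. Fix a unit form $\eta$ of degree $1\le j\le d$ supported on at most $2m$ coordinates. Let*
$$E=\{q:\ |B^T\varphi(q)-z|\le dt^3,\ |\varphi^*\eta|_q\le2t\},$$
*where the first condition is void if $k=0$. With probability at least $1-t^{N/(2d)}$, the set $E$ is covered by $N$ balls of radius $\ell$ and a set of measure $\lesssim t^{3k+1/(2d)}\sigma(\ell)^{-d}$.*

**Proof.** Let $q_1,\dots,q_i$ be $\ell$-separated, with $i\le N$, and condition on the jets of $\varphi$ at $q_1,\dots,q_{i-1}$. The jet of $\varphi$ at $q_i$ has the law of $W+\tau\sigma(\ell)Z$, where $Z$ is a standard normal array independent of $W$. Condition also on $W$. The two conditions for $q_i\in E$ are now independent, and the first has probability $\lesssim(t^3/\sigma(\ell))^k$.

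For the second, choose $I=\{a_1,\dots,a_j\}$ with $|\eta_I|\ge(2m)^{-j/2}$. Evaluate $\varphi^*\eta$ on orthonormal tangent vectors $v_1,\dots,v_j$. The result is affine in each of the entries $\mathrm d\varphi_{a_1}(v_1),\dots,\mathrm d\varphi_{a_j}(v_j)$, and their product has coefficient $\eta_I$. Conditioning on the other entries, Lemma A.2 shows that the second condition has probability $\lesssim t^{1/d}/\sigma(\ell)$. The conditional probability that $q_i\in E$ is therefore at most
$$\pi=T^Ct^{3k+1/d}\sigma(\ell)^{-d}.$$

Let $V$ be the $\mu^N$-measure of the $\ell$-separated $N$-tuples in $E^N$. Then $\mathbb EV\le\pi^N$. Suppose that every union of $N$ balls of radius $\ell$ misses a part of $E$ of measure greater than $\pi t^{-1/(2d)}$. Choosing the points successively gives $V\ge\pi^Nt^{-N/(2d)}$. Markov's inequality completes the proof. □

**Proof of Theorem 3.1.** We proceed in three steps.

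*Step 1: a uniform event.* For each dyadic $t\le1/2$, consider all choices of the following:

- $J$, $k$ and $j$ as in Definition 2.1, with $k=0$ also allowed;
- $B$ in a $t^4$-net of the matrices with orthonormal columns in $\mathbb R^J$;
- $\eta$ in a $t^2$-net of the unit sphere of $\Lambda^j\mathbb R^J$;
- $z$ a center of a cube in the grid of side $t^3$, with $|z|\le1/t$;
- a dyadic $\ell\in[t,1]$.

There are at most $t^{-D}$ choices, where $D\lesssim1$ does not depend on $t$. Take $N=\lceil2d(D+\log_2(4/\delta))\rceil\lesssim1$. The failure probabilities in Lemma A.3, summed over all choices and all $t$, total at most $\delta/2$. By Fernique's theorem, $\max_a\|\varphi_a\|_{C^2}\le K_0+C\sqrt{\log(p/\delta)}$ outside another event of probability $\delta/2$.

Work outside both events. Pullback then has norm $\lesssim1$ on forms supported on $2m$ coordinates. Fix dyadic numbers with
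$$t\le\ell\le u^2,\qquad u\le\ell_1\le T^{-C},$$
where $C$ is large.

*Step 2: critical points.* Let $B$ be as in Definition 2.1, and put $Z=B^T\varphi$. Call $q$ regular if $|\varphi^*\omega_B|_q>u$. Approximate $\omega_B$ in the $u^2$-net, and apply Step 1 with $k=0$, threshold $u$ and radius $\ell_1$. This gives
$$\mu(\text{nonregular points})\lesssim\ell_1+u^{1/(2d)}\sigma(\ell_1)^{-d}.$$
The quantity $|\varphi^*\omega_B|$ is the product of the singular values of $\mathrm dZ$. At a regular point the smallest of them is therefore $\gtrsim u$.

*Step 3: fibers.* Let $t'\in(t/2,t]$, and let $E$ be the set in the definition of $\Omega(t')$ for this $B$ and some map $\eta$. There are $\lesssim t^{-3k}$ grid cubes $\square$ of side $t^3$ that meet $Z(E)$.

For each such cube pick $z\in\square\cap Z(E)$ and put $\eta_\square=\eta(z)/|\eta(z)|$. Since $|\eta(z)|\ge1$ and $\eta$ is $(2/t)$-Lipschitz,
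$$|\varphi^*\eta_\square|\le t+T^Ct^2\quad\text{on }E\cap Z^{-1}(\square).$$
Replacing $B$ and $\eta_\square$ by net points, we see that $E\cap Z^{-1}(\square)$ lies in one of the sets of Step 1. It is thus covered by $N$ balls of radius $\ell$ and a set of measure $\lesssim t^{3k+1/(2d)}\sigma(\ell)^{-d}$.

If one of these balls contains a regular point, apply Lemma A.1(i) to the ball of radius $2\ell$ about that point. Its intersection with $Z^{-1}(\square)$ has measure $\lesssim\ell^{d-k}u^{-k}t^{3k}\le\ell u^{-d}t^{3k}$. This uses $k<d$. Summing over cubes and adding Step 2,
$$\Omega(t')\lesssim\ell_1+u^{1/(2d)}\sigma(\ell_1)^{-d}+\ell u^{-d}+t^{1/(2d)}\sigma(\ell)^{-d}.\tag{A.2}$$

For (i), let $t,\ell,u,\ell_1$ tend to zero in that order, and note that $\delta$ is arbitrary.

For (ii), put $\beta=2d(rd+1)$ and $\alpha=1/(\beta^2(d+1))$. Let $\ell_1$ be the least dyadic number that is at least $t^\alpha$, and take $u=\ell_1^\beta$ and $\ell=u^{d+1}$. Then $t\le\ell^\beta$, and every term in (A.2) is $\lesssim t^\alpha$. If $\ell_1>T^{-C}$, the same bound follows from $\Omega\le1$. □

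**Proof of Theorem 3.2.** Let $S'$ be the index space of $F'$ and $\omega'$ its Plücker vector. On $O$ we have $\varphi^*\nabla F=\varphi^*\nabla F'$, so
$$\varphi^*(\nabla F\wedge\omega')=\varphi^*(\nabla F'\wedge\omega')=0.$$
For $R>0$ apply Definition 2.1 to $\eta(z)=R\,(B\nabla g(z))\wedge\omega'$, which has degree $k'+1\le d$. For all small $t$, the subset of $O$ where $|\nabla F\wedge\omega'|\ge1/R$ has measure at most $\Omega(t)$. Hence $\nabla F\in S'$ almost everywhere on $O$.

The constant map $\eta=\omega'$ shows that $\varphi^*\omega'\ne0$ almost everywhere. At such points $\mathrm d\varphi^T$ is injective on $S'$. It annihilates $\nabla F-\nabla F'\in S'$, so this vector vanishes almost everywhere on $O$. By continuity it vanishes everywhere on $O$. □

**Proof of Proposition 3.1.** After relabeling, $(\varphi_1,\dots,\varphi_d)$ is a chart near some point. Let
$$B_t=(e_1,\dots,e_{k-1},\ e_k\cos t+e_{k+1}\sin t).$$
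For small $t$, the first $d$ coordinates of $B_t^T\varphi$ remain a chart on a fixed ball. On a smaller ball $O$ we can therefore write $\varphi_{k+1}=\chi_t(B_t^T\varphi)$, with $\chi_t$ bounded in $C^{\lceil s\rceil}(\mathbb R^k)$ uniformly in $t$.

Let $\rho$ be uniform on $O$. Choose a smooth compactly supported $g$ whose gradients on $B_0^T\varphi(O)$ span $\mathbb R^k$, and put
$$g_t(z)=g\Big(z_1,\dots,z_{k-1},\ \frac{z_k-\chi_t(z)\sin t}{\cos t}\Big).$$
Then $g_t(B_t^T\varphi)=g(B_0^T\varphi)$ on $O$. The norms of $g_t$ are bounded, and the matrix in (iii) is continuous at $t=0$. So (iii) holds for large $K$ and all small $t$, while the spans of the $B_t$ differ. □

## Appendix B: Proofs of the rates

Now $T=mK\log(np)/\delta$, and $x\lesssim y$ means $x\le T^Cy$ with $C$ depending only on $\mathcal M,s,\alpha,\theta$. Thus $x\gtrsim1$ means $x\ge T^{-C}$. Note that $n\lesssim n_0$.

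The exponent in the hypothesis $h\le T^{-C}$ is fixed last. A quantity $\lesssim h^c$ or $\lesssim n^{-c}$ is then negligible compared with any quantity $\gtrsim1$ that occurs in the proof. There are $O(L)$ exceptional events below. Since $L/\delta\lesssim1$, Markov's inequality lets us give them total probability at most $\delta/2$, and we discard them as they arise.

**Lemma B.1.** *Let $J$ contain the support of $B$, with $|J|\le2m$. Let $\eta:\mathbb R^k\to\Lambda^j\mathbb R^J$, $j\le d$, have sup norm and Lipschitz constant $\lesssim1$, and suppose that $\mathbb E|\eta(B^TX)|^2\gtrsim1$. Then there are $u\gtrsim1$ and $q_0\in\mathcal M_u$ with*
$$|\varphi^*\eta(B^T\varphi(q_0))|_{q_0}\ge u,\qquad|\varphi^*(e_1\wedge\dots\wedge e_d)|_{q_0}\ge u.$$

**Proof.** Replacing $X$ by $\varphi(q)$ changes the expectation by $\lesssim h^2$. So for some $\kappa\in(0,1]$ with $\kappa\gtrsim1$, the set $\{|\eta(B^T\varphi)|\ge\kappa\}$ has $\rho$-measure at least $\kappa$. Choose $t\gtrsim1$ so that $\eta/\kappa$ is $(1/t)$-Lipschitz and $3K^2t^\alpha<\kappa$. Remove the complement of $\mathcal M_t$ and the two sets of Definition 2.1 for $\eta/\kappa$ and $e_1\wedge\dots\wedge e_d$. Their total $\rho$-measure is less than $\kappa$, so some point remains. Take $u=\kappa t$. □

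**Proposition B.1.** *We have $\hat k=k$ and $\min_\pm|\hat\omega\pm\omega_B|\lesssim h$.*

**Proof.** Put $N_i=|W_i|$. Let $\mathbf X_i$ be the matrix with rows $x_{i'}^T$, and $\mathbf y_i$ the vector with entries $\hat y_{i'}$, for $i'\in W_i$. Center both at their means over $W_i$ and divide by $h\sqrt{N_i}$. The Cauchy–Binet formula gives
$$\hat Q_j(\omega)=\frac1{n_0}\sum_i|\mathbf y_i\wedge(\Lambda^j\mathbf X_i)\omega|^2.$$
The restriction of $\mathbf X_i$ to any $2m$ columns has norm $\lesssim1$. Define
$$Q_j^\circ(\omega)=\frac1{n_0}\sum_i\big|(\Lambda^{j+1}\mathbf X_i)(\nabla F(x_i)\wedge\omega)\big|^2.$$

*Step 1: comparison of $\hat Q_j$ and $Q_j^\circ$.* Partition $\mathcal M$ into $\lesssim h^{-2d}$ cells of diameter at most $h^2/(2K)$. Observations from the same cell are within $h^2$ in sup norm. If $N_i'$ is the number of responses averaged in $\hat y_i$, it follows that $\sum_i1/N_i'\lesssim h^{-2d}$. In the same way $\sum_i1/N_i\lesssim h^{-d}$.

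Given the predictors, $\hat y_i-F(x_i)$ has second moment $\lesssim h^4+1/N_i'$. Let $r_i^2$ be the mean of $(\hat y_{i'}-F(x_{i'}))^2$ over $W_i$. Then
$$\mathbb E\,\frac1{n_0}\sum_ir_i^2\lesssim h^4+\frac{h^{-3d}}{n_0}\lesssim h^4.$$
Taylor's formula gives $|\mathbf y_i-\mathbf X_i\nabla F(x_i)|\lesssim h+r_i/h$. By Markov's inequality and the triangle inequality, simultaneously for all unit $\omega$ supported on $m$ coordinates,
$$\big|\hat Q_j(\omega)^{1/2}-Q_j^\circ(\omega)^{1/2}\big|\lesssim h.\tag{B.1}$$

*Step 2: counting points.* By Bernstein's inequality, the number of $q_i$ in every cell lies between $n_0\rho(\text{cell})/2-T^C$ and $2n_0\rho(\text{cell})+T^C$. The additive errors total $\lesssim h^{-2d}\lesssim h^4n_0h^d$. Hence every ball of radius $\ell$ with $h\lesssim\ell\le1$ contains $\lesssim n_0\ell^d$ points. It contains $\gtrsim n_0\ell^d$ points if $\nu\gtrsim1$ on it. The rest of the proof is deterministic.

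*Step 3: the spectral gap.* Let $\omega\in\Lambda^j\mathbb R^J$ be a unit form, with $J$ as in Lemma B.1. Assume either $j<k$, or $j=k$ and $\omega\perp\omega_B$. We claim that
$$Q_j^\circ(\omega)\gtrsim1.\tag{B.2}$$

Expand $\omega$ using an orthonormal basis that begins with $b_1,\dots,b_k$. Each term omits some $b_i$, so $\sum_{i\le k}|b_i\wedge\omega|^2\ge1$. By (iii), $\mathbb E|\nabla F\wedge\omega|^2\ge1/K$.

Apply Lemma B.1 to $\eta(z)=(B\nabla g(z))\wedge\omega$, and use (A.1) for $(\varphi_1,\dots,\varphi_d)$. We obtain a ball $\mathcal B$ of radius $\gtrsim1$ such that $\nu\gtrsim1$ on the doubled ball and, for $q,q'\in\mathcal B$,
$$|\varphi^*\eta(B^T\varphi(q))|_q\gtrsim1,\qquad|\varphi(q)-\varphi(q')|_\infty\gtrsim d_{\mathcal M}(q,q').\tag{B.3}$$

For each $i'$, the points $q_i\in\mathcal B$ with $i'\in W_i$ lie in a ball of radius $\lesssim h$. Step 2 gives $\sum_{q_i\in\mathcal B}N_i\lesssim n_0^2h^d$. As $\mathcal B$ contains $\gtrsim n_0$ points, there are $\gtrsim n_0$ indices $i$ with $q_i\in\mathcal B$ and $N_i\lesssim n_0h^d$.

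Fix such an $i$ and a vector $v\in\mathbb R^J$. Put $h'=h/(2K)$. In normal coordinates at $q_i$, take the two balls of radius $h'/4$ centered at distance $h'/2$ from $q_i$ in the directions $\pm\mathrm d\varphi_{q_i}^Tv$. Each contains $\gtrsim n_0h^d$ observations, all belonging to $W_i$. The values of $v\cdot x$ in the two groups differ by at least $h'|\mathrm d\varphi_{q_i}^Tv|/2-T^Ch^2|v|$. Therefore
$$|\mathrm d\varphi_{q_i}^Tv|^2\lesssim|\mathbf X_iv|^2+h^2|v|^2\qquad(v\in\mathbb R^J).$$
Monotonicity of exterior powers now gives, for every $\eta'\in\Lambda^{j+1}\mathbb R^J$,
$$|\varphi^*\eta'|_{q_i}^2\lesssim|(\Lambda^{j+1}\mathbf X_i)\eta'|^2+h^2|\eta'|^2.$$
Take $\eta'=\nabla F(x_i)\wedge\omega$. It differs from $\eta(B^T\varphi(q_i))$ by $\lesssim h^2$, so the left side is $\gtrsim1$ by (B.3). Summing over these indices proves (B.2).

*Step 4: conclusion.* For $j<k$, (B.1) and (B.2) give $\hat\lambda_j>h$. Since $\nabla F\wedge\omega_B=0$, (B.1) gives $\hat\lambda_k\lesssim h^2$. Thus $\hat k=k$ and $Q_k^\circ(\hat\omega)\lesssim h^2$. Removing the component of $\hat\omega$ along $\omega_B$ does not change $Q_k^\circ$. By (B.2), the remaining component has norm $\lesssim h$. □

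From now on condition on the first batch. Since $|\hat\omega_I|\ge m^{-k/2}$, the submatrix $B_I$ has $|\det B_I|\gtrsim1$. Put
$$A_*=BB_I^{-1}\in\mathcal A,\qquad G(z)=g(B_I^Tz).$$
Then $F(x)=G(A_*^Tx)$, $|\nabla G|\le K_g$ and $\|G\|_{C^s}\lesssim1$. The second moment matrix of $\nabla G(A_*^TX)$ has smallest eigenvalue $\gtrsim1$. By Cramer's rule, the formula defining $A_0$ returns $A_*$ when applied to $\pm\omega_B$. Hence $\|A_0-A_*\|\lesssim h$, where $\|\cdot\|$ now denotes the Frobenius norm.

**Lemma B.2.** *There is $C_1$ with the following property. Let $A\in\mathcal A$ be fixed, with $\Delta=\|A-A_*\|\le1$. Suppose that $u\le1/T$, $w+h\le u^{C_1}$ and $nw^k\ge u^{-C_1}$. With probability at least $1-4K^2u^\alpha$ over a batch and an independent $X$, the local fit of width $w$ at $z=A^TX$ satisfies*
$$|\hat P(z)-G(z)|+w|\nabla\hat P(z)-\nabla G(z)|\le u^{-C_1}\big(w^s+\Delta+(nw^k)^{-1/2}\big).$$

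**Proof.** We have $|\omega_A|\ge1$. By (i) and (ii), outside probability $2K^2u^\alpha$ the latent point $q$ of $X$ lies in $\mathcal M_u$ and has $|\varphi^*\omega_A|_q>u$. By Lemma A.1(ii), the image of $\rho$ under $A^T\varphi$ then has density at least $u^C$ on a ball of radius $u^C$ about $A^T\varphi(q)$.

Since $|A^T\zeta|\lesssim h^2$, the same lower bound holds for the density of $A^Tx_i$ on the fitting cube, provided that $C_1$ is large. By Chebyshev's inequality, outside probability $u$ every subcube contains at least $u^{C'}nw^k$ points.

By the choice of subcubes, the weighted norm of a polynomial is at least half its sup norm on the cube. The weighted norm of any function is at most a constant times its sup norm. On the cube, $F(x_i)$ differs by $\lesssim w^s+\Delta$ from the Taylor polynomial of $G$ about $z$, evaluated at $A^Tx_i$. The projection of the noise on the polynomials has expected squared weighted norm at most $CK^2$ times the largest weight.

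Markov's inequality at level $u$ now bounds the sup norm of $\hat P$ minus the Taylor polynomial. Equivalence of norms on polynomials gives the gradient bound. □

Apply Lemma B.2 with $A=A_0$, $w=\sqrt h$ and $u=h^{1/(4C_1)}$. Outside probability $4K^2u^\alpha$ the gradient error is $\lesssim h^{1/4}$, and truncation bounds it by $2K$ always. Thus, for some $c\in(0,1/2]$ and outside an exceptional event for the second batch,
$$\mathbb E_X|\hat\gamma(X)-\nabla G(A_*^TX)|^2\lesssim h^{2c}.\tag{B.4}$$

We next show that (2.3) is well conditioned.

**Lemma B.3.** *Fix $A\in\mathcal A$ with $\|A-A_*\|\le\sqrt h$, and take a new batch. Let $\Pi$ be the orthogonal projection of $\mathbb R^{n_0}$ whose kernel consists of the vectors $(P(A^Tx_i))_i$, with $P$ as in (2.3). Put $U_*D=(\nabla G(A_*^Tx_i)^TD^Tx_i)_i$. Outside an exceptional event,*
$$|\Pi U_*D|\gtrsim\sqrt{n_0}\,\|D\|\qquad\text{for all }D\in\mathcal A-A_*.$$

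**Proof.** Rescale so that $\|D\|=1$, and put $v(z)=D\nabla G(z)$. This vector vanishes on $I$. The coordinate of $\omega_{A_*}\wedge v$ indexed by $I\cup\{a\}$ is therefore $\pm v_a$, and so $|\omega_{A_*}\wedge v|\ge|v|$. Also $\mathbb E|v(A_*^TX)|^2\gtrsim1$.

Apply Lemma B.1 to $\omega_{A_*}\wedge v(A_*^Tx)$, which is a Lipschitz function of $B^Tx$. Let $q_0$ be the resulting point, and put $v_0=v(A_*^T\varphi(q_0))$. Since $\|A-A_*\|\le\sqrt h$, the derivative of $\Phi=(A^T\varphi,v_0\cdot\varphi)$ at $q_0$ has $(k+1)$st singular value at least some $u_1\gtrsim1$.

Let $\ell\gtrsim1$ be small. By Lemma A.1(ii), the image under $\Phi$ of $\rho$ restricted to $\mathcal B(q_0,\ell)$ has density $\gtrsim1$ on a ball of radius $u_1\ell/8$. This ball contains the product of a $k$-dimensional ball of radius $u_1\ell/16$ and an interval of length $u_1\ell/8$. For every measurable $H:\mathbb R^k\to\mathbb R$, it follows that
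$$\rho\big\{q\in\mathcal B(q_0,\ell):\ |v_0\cdot\varphi(q)-H(A^T\varphi(q))|\ge u_1\ell/32\big\}\gtrsim1.\tag{B.5}$$

Let $\bar v(z)$ be the value of $v$ at the center of the grid cube containing $z$. For $x=\varphi(q)+\zeta$ with $q\in\mathcal B(q_0,\ell)$, and $z=A^Tx$, write
$$\bar v(z)\cdot x=v_0\cdot\varphi(q)+\big[v_0\cdot\zeta+(\bar v(z)-v_0)\cdot\varphi(q_0)\big]+(\bar v(z)-v_0)\cdot(x-\varphi(q_0)).$$
The last term is $\lesssim\ell^2$, because $\sqrt h+w_0\le\ell$. Choose $\ell$ so that it is at most $u_1\ell/64$. For fixed $\zeta$, both the bracket and $P(z)$ are functions of $A^T\varphi(q)$. Conditioning on $\zeta$ in (B.5) gives $\kappa\gtrsim1$ such that, for every $D$ and $P$,
$$\mathbb P\big(|\bar v(A^TX)\cdot X-P(A^TX)|\ge\kappa\big)\ge\kappa.\tag{B.6}$$

This event is a disjoint union of $\lesssim w_0^{-k}$ sets of the form
$$E=\{x:\ A^Tx\in\square,\ |v'\cdot x-P'(A^Tx)|\ge\kappa\},$$
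where $v'$ has at most $2m$ nonzero entries and $P'$ is a polynomial of degree less than $s$. For a fixed cube and support, the second condition describes a union of two halfspaces in a feature space of dimension at most $2m+C$. By Sauer's lemma, the shatter coefficient $\mathcal S$ of the whole class on $2n_0$ points has $\log\mathcal S\lesssim1$.

Let $\mathbb P_{n_0}$ be the empirical law of the batch. The relative Vapnik–Chervonenkis inequality [1] states that, outside probability $4\mathcal S\exp(-n_0\epsilon^2/4)$, every set in the class satisfies
$$\mathbb P_{n_0}(E)\ge\mathbb P(E)-\epsilon\sqrt{\mathbb P(E)}.$$
Hence $\mathbb P_{n_0}(E)\ge\mathbb P(E)/2-T^C/n$. Summing over cubes, the event in (B.6) has empirical probability at least $\kappa/2-T^Cn^{\theta k/s-1}\ge\kappa/4$.

The vector $(\bar v(A^Tx_i)\cdot x_i)_i$ is therefore at distance $\gtrsim\sqrt{n_0}$ from $\ker\Pi$. It differs from $U_*D$ by $\lesssim(\sqrt h+w_0)\sqrt{n_0}$, which is negligible. □

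**Proof of Theorem 3.3.** Put $\Delta_t=\|A_t-A_*\|$. Suppose that $\Delta_t\le\sqrt h$, as holds for $t=0$, and condition on the earlier batches. On the batch used in (2.3), define $UD=(\hat\gamma(x_i)^TD^Tx_i)_i$. By (B.4) and Markov's inequality,
$$|(U-U_*)D|\lesssim h^c\sqrt{n_0}\,\|D\|$$
for all $D$ with at most $2m$ nonzero rows. So Lemma B.3, with $A=A_t$, holds for $U$ as well.

Let $\mathbf g=(G(A_t^Tx_i))_i$. Taylor's formula gives
$$y=\mathbf g+U(A_*-A_t)+\mathbf r+\varepsilon,\qquad|\mathbf r|\lesssim\sqrt{n_0}\,h^c\Delta_t,\qquad|\Pi\mathbf g|\lesssim\sqrt{n_0}\,w_0^s.$$
The objective in (2.3) is $|\Pi(y-U(A-A_t))|^2$. Compare its values at $A_{t+1}$ and $A_*$. With $D=A_{t+1}-A_*$ we obtain
$$|\Pi UD|^2\le2\langle\Pi UD,\ \Pi\mathbf g+\mathbf r+\varepsilon\rangle.$$

The vector $\Pi UD$ lies in one of at most $p^{2m}$ subspaces of dimension at most $2mk$. These subspaces are determined by the predictors and the earlier batches. By the sub-Gaussian tail bound and a net of each unit sphere, the projections of $\varepsilon$ on all of them have norm $\lesssim1$. Thus
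$$\Delta_{t+1}\lesssim n^{-1/2}+w_0^s+h^c\Delta_t.$$
Since $h$ is small, this gives $\Delta_{t+1}\le T^Cn^{-\theta}+\Delta_t/3$. As $n^{-\theta}\le h$, the hypothesis $\Delta_t\le\sqrt h$ is preserved. After $L$ steps, $\Delta_L\lesssim n^{-\theta}$. Every matrix in $\mathcal A$ has all its singular values at least one, so (3.1) follows.

Finally, apply Lemma B.2 to $A_L$ with $w=n^{-1/(2s+k)}$, taking $u\gtrsim1$ small enough that $u\le1/T$ and $4K^2u^\alpha\le\delta/2$. We have $\Delta_L\lesssim w^s=(nw^k)^{-1/2}$. Since $F(x)=G(A_*^Tx)$ and $\nabla F(x)=A_*\nabla G(A_*^Tx)$, the bounds (3.2) and (3.3) follow. □

**Proof of Proposition 3.2.** Constants here may depend on the fixed model. Since $m>k$, we can rotate $b_1$ out of $S$ by an angle $c/\sqrt n$ within a set of $m$ coordinates. Condition (iii) is preserved for large $n$. The regression function changes by $O(c/\sqrt n)$ uniformly on $\varphi(\mathcal M)$, so the two sample laws have Kullback–Leibler divergence $O(c^2)$. Le Cam's two-point inequality gives the first bound.

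For the other bounds, (i), (ii) and Lemma A.1(ii) give a cube on which $B^TX$ has density bounded below. Pack it with cubes of side $w=n^{-1/(2s+k)}$. At least half of them have probability $O(w^k)$. On each of these, with center $z_\square$, add $\pm cw^s\psi((z-z_\square)/w)$ to $g$, using independent random signs. Here $\psi$ is smooth, is supported inside the centered unit cube, and has $|\psi|,|\nabla\psi|\ge1$ on a nonempty open set. For small $c$ and large $n$, all these links satisfy (iii).

With probability bounded below, $B^TX$ lies in the copy of that open set in one of the chosen cubes. Condition on $X$ and on the signs of the other cubes. The two remaining sample laws have divergence $O(c^2nw^{2s+k})=O(c^2)$. Their values of $F(X)$ differ by at least $2cw^s$, and their values of $\nabla F(X)$ by at least $2cw^{s-1}$. Le Cam's inequality and averaging over the signs complete the proof. □

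## References

[1] Anthony, M. and Shawe-Taylor, J. (1993). A result of Vapnik with applications. *Discrete Appl. Math.* **47** 207–217.

[2] Aswani, A., Bickel, P. and Tomlin, C. (2011). Regression on manifolds: Estimation of the exterior derivative. *Ann. Statist.* **39** 48–81.

[3] Berman, S.M. (1973). Local nondeterminism and local times of Gaussian processes. *Indiana Univ. Math. J.* **23** 69–94.

[4] Bickel, P.J. and Li, B. (2007). Local polynomial regression on unknown manifolds. arXiv:0708.0983.

[5] Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* **8** 233–248.

[6] Cheng, M.-Y. and Wu, H.-T. (2013). Local linear regression on manifolds and its geometric interpretation. *J. Amer. Statist. Assoc.* **108** 1421–1434.

[7] Cook, R.D. and Li, B. (2002). Dimension reduction for conditional mean in regression. *Ann. Statist.* **30** 455–474.

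[8] Dalalyan, A., Juditsky, A. and Spokoiny, V. (2008). A new algorithm for estimating the effective dimension-reduction subspace. *J. Mach. Learn. Res.* **9** 1647–1678.

[9] Grey, Z. (2026). A Riemannian view on active subspaces. arXiv:2607.25163.

[10] Hristache, M., Juditsky, A., Polzehl, J. and Spokoiny, V. (2001). Structure adaptive approach for dimension reduction. *Ann. Statist.* **29** 1537–1566.

[11] Koelle, S., Zhang, H., Meilă, M. and Chen, Y.-C. (2022). Manifold coordinates with physical meaning. *J. Mach. Learn. Res.* **23**.

[12] Li, K.-C. (1991). Sliced inverse regression for dimension reduction. *J. Amer. Statist. Assoc.* **86** 316–327.

[13] Li, K.-C. (1997). Nonlinear confounding in high-dimensional regression. *Ann. Statist.* **25** 577–612.

[14] Mukherjee, S., Wu, Q. and Zhou, D.-X. (2010). Learning gradients on manifolds. *Bernoulli* **16** 181–207.

[15] Robinson, P.M. (1988). Root-$N$-consistent semiparametric regression. *Econometrica* **56** 931–954.

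[16] Sauer, T., Yorke, J.A. and Casdagli, M. (1991). Embedology. *J. Statist. Phys.* **65** 579–616.

[17] Spielman, D.A. and Teng, S.-H. (2004). Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. *J. ACM* **51** 385–463.

[18] Stone, C.J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* **10** 1040–1053.

[19] Tsakiris, M.C. (2020). Low-rank matrix completion theory via Plücker coordinates. arXiv:2004.12430.

[20] Wu, Y. and Maggioni, M. (2026). The Manifold-Index Model: Provably and efficiently avoiding the statistical and computational curse of dimensionality. arXiv:2611.20275.

[21] Xia, Y., Tong, H., Li, W.K. and Zhu, L.-X. (2002). An adaptive estimation of dimension reduction space. *J. Roy. Statist. Soc. Ser. B* **64** 363–410.

[22] Yuan, G., Xu, M., Kpotufe, S. and Hsu, D. (2023). Efficient estimation of the central mean subspace via smoothed gradient outer products. arXiv:2312.15469.

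[23] Zhu, L., Davis, D., Drusvyatskiy, D. and Fazel, M. (2026). Average gradient outer product in kernel regression provably recovers the central subspace for multi-index models. arXiv:2605.15082.
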